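\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\SR}{\mathcal S_n}
\newcommand{\RG}{\mathscr G(n,r)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\far}{far}

\begin{document}

\title[Learning random points by a linear formula]{Learning random points from geometric graphs or orderings by a linear formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C80}

\begin{abstract}
Let $n$ hidden points be drawn independently and uniformly from a square of area $n$, and suppose that we are told only which pairs lie within an unknown distance $r$. D\'iaz, McDiarmid and Mitsche proved that, if $n^{3/14}\ll r\ll n^{1/2}$, then with high probability all the points can be located to within $(1+\eps)r$, up to a symmetry of the square, in $O(n^2)$ time. We give a short, self-contained proof. Each point is estimated by one explicit linear combination of the four corners, and the error is at most $(\sqrt3/2+o(1))r$.

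The same formula applies when we are told instead how each point orders the others by distance. In linear time it gives an error which is bounded in probability, in place of their $O(\sqrt{\log n})$.
\end{abstract}

\maketitle

{\small\textbf{Keywords:} Random geometric graphs, approximate embedding, trilateration, vertex orders.}

\section{Introduction}

We begin by recalling the two reconstruction problems of D\'iaz, McDiarmid and Mitsche~\cite{DMM}. We then state the results, explain where the proofs become simpler, and describe the earlier work on which they draw.

\subsection{Random geometric graphs}

Let $V=[n]$, and let the points $\X_v$, $v\in V$, be independent and uniform in the square $\SR=[-\sqrt n/2,\sqrt n/2]^2$. The map $\Psi(v)=\X_v$ is the \emph{hidden embedding}. The \emph{random geometric graph} $G\in\RG$ joins distinct vertices $u$ and $v$ when $\|\X_u-\X_v\|\le r$, where the norm is Euclidean. We write $d_G$ for graph distance, $B(\x,s)$ for the closed disk with centre $\x$ and radius $s$, and $c_1,\dots,c_4$ for the corners of $\SR$, clockwise from the bottom left. As usual, $a\ll b$ means $a=o(b)$, and \emph{whp} means with probability tending to $1$ as $n\to\infty$.

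\subsection{Approximate realisation for geometric graphs}

The task is to approximate $\Psi$ from the adjacency matrix of $G$, without knowing $r$. The graph is unchanged by the eight symmetries $\sigma$ of $\SR$, so an embedding $\Phi:V\to\SR$ is judged by its \emph{displacement}
\[
 d^*(\Psi,\Phi)=\min_\sigma\,\max_{v\in V}\|\sigma(\X_v)-\Phi(v)\|.
\]
As in~\cite{DMM}, an arithmetic operation counts as one step of an algorithm.

\subsection{Vertex orderings}

In the second problem the input is the \emph{family of vertex orderings}: for each $u\in V$, a linked list $\tau_u$ of all the vertices $v$, sorted by increasing $\|\X_u-\X_v\|$. Ties have probability zero.

\subsection{Main results}

The main theorem of~\cite{DMM} gives displacement at most $(1+\eps)r$, for any fixed $\eps>0$. We prove it for the same range of $r$ and with the same running time, and the constant comes out a little smaller.

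\begin{theorem}\label{thm:main}
Let $n^{3/14}\ll r\ll\sqrt n$. There is an algorithm which, given only the adjacency matrix of $G\in\RG$, computes in $O(n^2)$ time an embedding $\Phi$ such that whp
\[
 d^*(\Psi,\Phi)\le\big(\tfrac{\sqrt3}{2}+o(1)\big)r.
\]
\end{theorem}

Here is the whole algorithm.
\begin{enumerate}
\item Four times, choose a vertex of least degree in $G$ among those neither equal nor adjacent to an earlier choice. Call the first choice $v_1$, the choice farthest from it in $G$ $v_3$, and the other two $v_2$ and $v_4$.
\item Let $k=\lfloor d_G(v_1,v_2)/2\rfloor$, let $m$ be the number of vertices $v$ with $d_G(v_1,v)\le k$, and define $\hat r>0$ by $m=\frac\pi4(k\hat r)^2$.
\item For each vertex $v$, let $\Phi(v)$ be the point of $\SR$ nearest to
\begin{equation}\label{eq:formula}
 -\frac{\hat r^2}{2n}\sum_{i=1}^4\big(d_G(v,v_i)-\tfrac12\big)^2\,c_i .
\end{equation}
\end{enumerate}
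If some step is undefined, the algorithm returns an arbitrary embedding.

For vertex orderings, the displacement obtained in~\cite{DMM} is less than $1.197\sqrt{\log n}$. We recover this result too, and remove the logarithm.

\begin{theorem}\label{thm:order}
There is an algorithm which, given the family of vertex orderings, computes in $O(n)$ time an embedding $\Phi$ such that, for every function $\omega(n)\to\infty$, whp $d^*(\Psi,\Phi)\le\omega(n)$.
\end{theorem}

\noindent\emph{Outline sketch of the proofs}

The plan of measuring graph distances from four corner vertices is taken from~\cite{DMM}, as is step (1). The proof there has three substantial parts, and we replace each of them.

First, \cite{DMM} locates a vertex by intersecting two annuli. Choosing the pair needs a case analysis of nearest corners and crossing angles, and the intersection is then approximated by a rhombus. Formula~\eqref{eq:formula} treats all vertices alike, and its error is bounded by evaluating one convex function at a corner (Lemma~\ref{lem:linear}).

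Second, \cite{DMM} estimates $r$ from the number of edges, whose mean (with boundary corrections) and variance must be calculated. We measure instead a single large quarter disk, which needs no further probability estimate (Lemma~\ref{lem:rhat}).

Third, \cite{DMM} quotes the comparison of graph distance with Euclidean distance from~\cite{DMPP}. We prove what is needed directly, by counting monotone routes through an array of cells (Lemma~\ref{lem:hops}). The only result quoted in our proof of Theorem~\ref{thm:main} is the Chernoff bound.

For Theorem~\ref{thm:order} we follow~\cite{DMM} in looking for corners at the ends of the lists and in reading ranks as areas. We then apply the same linear formula.

\subsection{Further related work}

The closest later work is by Dani, D\'iaz, Hayes and Moore~\cite{DDHM}. For $r=n^\alpha$ with $0<\alpha<1/2$ they obtain displacement $O(\sqrt n\,r^{-4/3}+\sqrt{\log n})$, which is $o(r)$ when $\alpha>3/14$. We do not recover this accuracy. Their argument is more elaborate: it detects vertices away from the boundary, estimates short distances from the areas of lunes and lenses, and combines these estimates with an analysis of greedy routing before triangulating. They take $r$ as known, and their running time is essentially that of all-pairs shortest paths.

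Arias-Castro, Channarond, Pelletier and Verzelen~\cite{ACPV} give a very short comparison of the two distances, but here it yields error $(1+o(1))r$ only for $r\gg(n\log n)^{1/4}$. The idea of advancing greedily along a strip of width about $r^{1/3}$ is due to D\'iaz, Mitsche, Perarnau and P\'erez-Gim\'enez~\cite{DMPP}. They analyse it by Poissonisation and a coupling with exponential variables. We use their strip, with a path count of the kind familiar from percolation theory.

Recovering a point linearly from its squared distances to landmarks is classical. Identity~\eqref{eq:identity} below is the trilateration formula of de Silva and Tenenbaum~\cite{dST} for the corners of a square; see~\cite{AJP} for general perturbation bounds. Trilateration from hop counts is also standard in sensor networks with anchors at known positions, see for example~\cite{KO,NN}. What we observe is that this method is accurate enough to give a constant below~$1$.

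\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains the two probability estimates for $G$ and justifies step (1). Section~\ref{sec:r} treats step (2), and Section~\ref{sec:main} treats step (3), which finishes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}, and Section~\ref{sec:end} has some final remarks.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is sufficiently large and the constants in $O(\cdot)$ are absolute. In Sections~\ref{sec:prelim}--\ref{sec:main} we assume that $n^{3/14}\ll r\ll\sqrt n$. The lower bound says that $\sqrt n\,r^{-4/3}\ll r$, so we may fix $h=h(n)$ with
\begin{equation}\label{eq:h}
 r^{1/3}+\sqrt n\,r^{-4/3}\ll h\ll r .
\end{equation}
In particular $h\gg\log n$. This is the scale of the negligible errors; the algorithm does not use it.

Let $N(v,s)$ be the number of vertices $u$ with $\X_u\in B(\X_v,s)$. Thus $v$ has degree $N(v,r)-1$.

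\begin{lemma}\label{lem:count}
Whp each corner has a point $\X_v$ within distance $h$, and
\[
 N(v,s)=\area\big(B(\X_v,s)\cap\SR\big)+O(s\log n)
 \qquad\text{for all $v\in V$ and $1\le s\le n$.}
\]
\end{lemma}

\begin{proof}
The first assertion fails with probability at most $4e^{-\pi h^2/4}$. Given $\X_v$, the variable $Z=N(v,s)-1$ is binomial, and its mean $\mu\le\pi s^2$ is within $1$ of the stated area. The Chernoff bound~\cite[Theorem 2.1]{JLR} gives $\pr(|Z-\mu|\ge a)\le2e^{-a^2/(2\mu+a)}$, which is at most $2n^{-3}$ for $a=4s\log n$. Take a union bound over $v$ and integer $s$. Other values of $s$ follow by monotonicity, since rounding $s$ changes the area by $O(s)$.
\end{proof}

\begin{lemma}\label{lem:hops}
Whp, for all vertices $u$ and $v$,
\[
 \frac{\|\X_u-\X_v\|}{r}\le d_G(u,v)\le\left\lceil\frac{\|\X_u-\X_v\|+4h}{r}\right\rceil .
\]
\end{lemma}

\begin{proof}
The lower bound is the triangle inequality. For the upper bound, fix $u$ and $v$ and condition on their positions. We may assume that $d=\|\X_u-\X_v\|>r$. Put
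\[
 k=\lceil(d+4h)/r\rceil,\qquad w=r^{1/3},\qquad t=\lfloor hw\rfloor .
\]
Then $2\le k\le3d/r=O(\sqrt n/r)$, so $k\ll t$ by~\eqref{eq:h}.

Choose two points of $\SR$, within $2w$ of $\X_u$ and $\X_v$ respectively, and at distance at least $w$ from the boundary. Take Cartesian coordinates in which they are $(0,0)$ and $(\ell,0)$, where $|\ell-d|\le4w$. By convexity, the strip $[0,\ell]\times[-w/2,w/2]$ lies in $\SR$. Let $s=(\ell+3h)/k$. Since $w\ll h$ we have $d\le ks\le kr-h/2$, and so our bounds on $k$ give
\[
 r/3\le s\le r-2/w .
\]

For $1\le i\le k-1$ and $1\le j\le t$, let the \emph{cell} $C_{i,j}$ be the part of the strip with first coordinate in
\[
 \big(\,is-h-j/w,\ \ is-h-(j-1)/w\,\big]\ \subseteq\ (is-2h,\ is-h].
\]
As $h\ll s$, these intervals are disjoint and lie in $[0,\ell]$. So the cells are disjoint, and each has area $1$. They have two further properties.
\begin{itemize}
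\item[(a)] Each point of $C_{1,j}$ is within $s-h+3w\le r$ of $\X_u$. The same holds for $C_{k-1,j}$ and $\X_v$, because $\ell-((k-1)s-2h)=s-h$.
\item[(b)] If $j\le j'$, then each point of $C_{i,j}$ is within $r$ of each point of $C_{i+1,j'}$. Indeed, their first coordinates differ by at most $s+1/w\le r-1/w$, and
\[
 (r-1/w)^2+w^2=r^2-w^2+w^{-2}\le r^2 .
\]
\end{itemize}

Now walk through the array of cells, starting at $C_{1,1}$. If the current cell contains one of the other $n-2$ random points, increase $i$ by one. If it is empty, increase $j$ by one. Stop when $i=k$ or $j=t+1$. In the first case, by (a) and (b), the occupied cells visited provide a path of length $k$ from $u$ to $v$. In the second case the route has met $t$ empty cells. There are at most $2^{k+t}$ possible routes, and a route determines which $t$ cells must be empty. Hence
\[
 \pr\big(d_G(u,v)>k\big)\le2^{k+t}(1-t/n)^{n-2}\le e^2\,2^k(2/e)^t=o(n^{-2}),
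\]
since $t\gg k$ and $t\gg\log n$. A union bound over $u$ and $v$ finishes the proof.
\end{proof}

The rest of the proof of Theorem~\ref{thm:main} is deterministic: \emph{until the end of Section~\ref{sec:main}, we assume the conclusions of Lemmas~\ref{lem:count} and~\ref{lem:hops}.}

Say that a vertex $v$ is \emph{near} a corner $c$ if $\|\X_v-c\|=O(h)$. In that case $B(\X_v,s)$ is sandwiched between disks of radii $s\pm O(h)$ centred at $c$, so
\begin{equation}\label{eq:quarter}
 N(v,s)=\tfrac\pi4s^2+O(hs)\qquad\text{for } r\le s\le0.9\sqrt n .
\end{equation}

\begin{lemma}\label{lem:corners}
After a suitable symmetry of $\SR$ is applied to the hidden points, the vertex $v_i$ of step (1) is near $c_i$ for each $i\in[4]$.
\end{lemma}

\begin{proof}
Suppose that fewer than four vertices have been chosen, each near a corner. Some corner is unused, and a vertex within distance $h$ of it is still available, since $r\ll\sqrt n$. By~\eqref{eq:quarter}, the next choice $v$ therefore has $N(v,r)\le\frac\pi4r^2+O(hr)$.

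By symmetry, suppose that $\X_v=c_1+(a,b)$ with $0\le b\le a\le\sqrt n/2$. Then $B(\X_v,r)\cap\SR$ contains the upper right quarter of the disk, and also the triangle with vertices $\X_v$, $\X_v+(0,r)$ and $\X_v-(\min\{a,r\},0)$. Thus
\[
 N(v,r)\ge\tfrac\pi4r^2+\tfrac12r\min\{a,r\}-O(hr).
\]
As $h\ll r$, this forces $a=O(h)$, so $v$ is near a corner. That corner is unused, since $v$ is not adjacent to an earlier choice.

So the four choices are near four different corners. By Lemma~\ref{lem:hops}, two of them are at graph distance $\sqrt{2n}/r+O(1)$ if their corners are opposite, and $\sqrt n/r+O(1)$ otherwise. Hence $v_1$ and $v_3$ are near opposite corners, and the lemma follows.
\end{proof}

Applying this symmetry affects neither $G$, nor $d^*$, nor our assumptions. So from now on $v_i$ is near $c_i$.

\section{Estimating $r$ and Euclidean distances}\label{sec:r}

\begin{lemma}\label{lem:rhat}
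The estimate in step (2) satisfies $\hat r=r\,(1+O(h/\sqrt n))$. Moreover, for all $v\in V$ and $i\in[4]$,
\[
 \Big|\,\hat r\big(d_G(v,v_i)-\tfrac12\big)-\|\X_v-c_i\|\,\Big|\le\tfrac12r+O(h).
\]
\end{lemma}

\begin{proof}
Let $k$ and $m$ be as in step (2). By Lemma~\ref{lem:hops}, we have $kr=(\frac12+o(1))\sqrt n$ and
\[
 N(v_1,kr-4h)\le m\le N(v_1,kr).
\]
So $m=\frac\pi4(kr)^2(1+O(h/\sqrt n))$ by~\eqref{eq:quarter}, which is the first assertion. With $r$ in place of $\hat r$, the second assertion is immediate from Lemmas~\ref{lem:hops} and~\ref{lem:corners}. Since $r\,d_G(v,v_i)=O(\sqrt n)$, changing $r$ to $\hat r$ adds an error of only $O(h)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\x\in\SR$ and $\rho_i=\|\x-c_i\|$. The vectors $c_1=-c_3$ and $c_2=-c_4$ are orthogonal, and have squared length $n/2$. Also $\rho_1^2-\rho_3^2=-4\langle\x,c_1\rangle$ and $\rho_2^2-\rho_4^2=-4\langle\x,c_2\rangle$. Therefore
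\begin{equation}\label{eq:identity}
 \x=-\frac1{2n}\sum_{i=1}^4\rho_i^2\,c_i .
\end{equation}

\begin{lemma}\label{lem:linear}
If each $\rho_i$ is replaced by $\rho_i+\delta_i$, where $|\delta_i|\le\delta$, then the right side of~\eqref{eq:identity} moves by at most $\sqrt3\,\delta+\delta^2/(2\sqrt n)$.
\end{lemma}

\begin{proof}
Up to sign, the change is
\[
 \frac{(\rho_1\delta_1-\rho_3\delta_3)c_1+(\rho_2\delta_2-\rho_4\delta_4)c_2}{n}
 +\frac{(\delta_1^2-\delta_3^2)c_1+(\delta_2^2-\delta_4^2)c_2}{2n}.
\]
The second vector has length at most $\delta^2/(2\sqrt n)$. The first has squared length at most
\[
 \frac{\delta^2}{2n}\Big[(\rho_1+\rho_3)^2+(\rho_2+\rho_4)^2\Big].
\]
The bracket is a convex function of $\x$, being a sum of squares of non-negative convex functions. So it is largest at a corner, where it equals $2n+4n$. Thus the first vector has length at most $\sqrt3\,\delta$.
\end{proof}

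By Lemma~\ref{lem:rhat}, we may apply Lemma~\ref{lem:linear} with $\x=\X_v$, with $\rho_i+\delta_i=\hat r(d_G(v,v_i)-\frac12)$, and with $\delta=r/2+O(h)$. So for every $v$, the distance from the point~\eqref{eq:formula} to $\X_v$ is at most
\[
 \tfrac{\sqrt3}2r+O\big(h+r^2/\sqrt n\big)=\big(\tfrac{\sqrt3}2+o(1)\big)r .
\]
Projection onto the convex set $\SR$ does not increase this distance.

\smallskip
\noindent\emph{Running time.} The degrees, and four breadth-first searches, take $O(n^2)$ steps. Everything else takes $O(n)$ steps. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

From the earlier sections we need only identity~\eqref{eq:identity}. The algorithm will not depend on $\omega$, so it suffices to show that whp the displacement is $O(\omega)$ whenever $1\ll\omega\le\log n$. Put $\Delta=\omega\sqrt n$. In this section \emph{near} means within distance $O(\omega)$. Moving a point by $O(\omega)$ changes its squared distance to any point of $\SR$ by $O(\Delta)$.

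\subsection{Ranks and areas}

Let $\Lambda(q)$ be the area of $\{\x\in\SR:\|\x-c_1\|^2\le q\}$. For $q>0$, the derivative $\Lambda'(q)$ is half the angle subtended at $c_1$ by the arc $\{\x\in\SR:\|\x-c_1\|^2=q\}$. Hence
\begin{equation}\label{eq:slope}
 \text{$\Lambda$ is non-decreasing and $1$-Lipschitz, and $\Lambda'\ge\gamma$ on $(0,1.5n]$,}
\end{equation}
for an absolute constant $\gamma>0$.

The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart} states that the empirical distribution function $F_n$ of $n$ independent samples from a distribution function $F$ satisfies $\pr(\sup|F_n-F|>\omega/\sqrt n)\le2e^{-2\omega^2}$. So whp, for all $i$ and $q$, the number of vertices $v$ with $\|\X_v-c_i\|^2\le q$ is within $\Delta$ of $\Lambda(q)$. Also, with probability at least $1-4e^{-\pi\omega^2/4}$, each corner has a point within distance $\omega$. Assume that both events hold.

Let $k(u,v)$ be the rank of $v$ in $\tau_u$, that is, the number of vertices $z$ with $\|\X_z-\X_u\|\le\|\X_v-\X_u\|$. By the first event and~\eqref{eq:slope},
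\begin{equation}\label{eq:rank}
 k(u,v)=\Lambda\big(\|\X_v-c_i\|^2\big)+O(\Delta)\qquad\text{for all $v$, if $u$ is near $c_i$.}
\end{equation}

\subsection{Finding the corners}

We claim that, for $\x,\y\in\SR$,
\begin{equation}\label{eq:far}
 \text{if }\ \|\x-\y\|^2\ge\max_i\|c_i-\y\|^2-O(\Delta),\ \text{ then $\x$ is near a corner.}
\end{equation}
For $j=1,2$ put $M_j=\sqrt n/2+|y_j|$ and $a_j=\sqrt n/2-|x_j|$. The maximum equals $M_1^2+M_2^2$, whereas $(x_j-y_j)^2\le(M_j-a_j)^2\le M_j^2-a_j\sqrt n/2$. So $a_1+a_2=O(\omega)$, as claimed.

Let $\far(u)$ be the last vertex of $\tau_u$. Since each corner has a point within distance $\omega$, the hypothesis of~\eqref{eq:far} holds for $\x=\X_{\far(u)}$ and $\y=\X_u$. Thus $\far(u)$ is always near a corner, and if $u$ is near a corner then $\far(u)$ is near the opposite one. Take any vertex $u$, and set $v_1=\far(u)$ and $v_3=\far(v_1)$. After applying a symmetry, these are near $c_1$ and $c_3$.

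Next let $v_2$ maximise $\min\{k(v_1,v),k(v_3,v)\}$ over $v\in V$. By~\eqref{eq:rank}, a vertex near $c_2$ achieves the value $\Lambda(n)+O(\Delta)$. So, by~\eqref{eq:rank} and~\eqref{eq:slope}, the squared distances from $\X_{v_2}$ to $c_1$ and $c_3$ are both at least $n-O(\Delta)$. Their sum is $2\|\X_{v_2}\|^2+n$, and hence $\|\X_{v_2}\|^2\ge n/2-O(\Delta)$. By~\eqref{eq:far} with $\y=0$, the vertex $v_2$ is near a corner, which cannot be $c_1$ or $c_3$. Reflecting if necessary, we may take it to be $c_2$. Then $v_4=\far(v_2)$ is near $c_4$.

\subsection{Completing the proof of Theorem~\ref{thm:order}}

We invert $\Lambda$ with a table. List the numbers $a^2+b^2$, over all pairs of integers $0\le a,b\le\sqrt n$, in non-decreasing order and with repetitions. For $k\in[n]$ let $Q(k)$ be the $k$th entry. The number of entries that are at most $q$ is $\Lambda(q)+O(\sqrt n)$, since it counts the lattice points in a convex set of area $\Lambda(q)$ and perimeter $O(\sqrt n)$. Taking $q=Q(k)$ and $q=Q(k)-1$ shows that $\Lambda(Q(k))=k+O(\sqrt n)$.

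Fix $v\in V$, and put $\rho_i=\|\X_v-c_i\|$ and $q_i=Q(k(v_i,v))$. By~\eqref{eq:rank} we have $\Lambda(q_i)=\Lambda(\rho_i^2)+O(\Delta)$, so by~\eqref{eq:slope}
\begin{equation}\label{eq:q}
 q_i=\rho_i^2+O(\Delta)
\end{equation}
whenever $\min\{q_i,\rho_i^2\}\le1.4n$. Now $\rho_i^2\le5n/4$ for every corner except possibly the one opposite the quadrant of $\X_v$. So the three smallest $q_i$ are at most $1.4n$, and therefore satisfy~\eqref{eq:q}. Redefine the remaining one so that $q_1+q_3=q_2+q_4$. Since $\rho_1^2+\rho_3^2=\rho_2^2+\rho_4^2$, all four now satisfy~\eqref{eq:q}. By~\eqref{eq:identity}, the point $-\frac1{2n}\sum_iq_ic_i$ is within $O(\Delta/\sqrt n)=O(\omega)$ of $\X_v$. We let $\Phi(v)$ be its projection onto $\SR$.

The algorithm reads five lists, builds the table by a counting sort of $O(n)$ integers in $[0,2n]$, and then spends constant time on each vertex. This proves Theorem~\ref{thm:order}.\qed

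\section{Concluding remarks}\label{sec:end}

The proof of Lemma~\ref{lem:hops} shows where the exponent $3/14$ comes from. A cell of area $1$ in a strip of width $r^{1/3}$ has length $r^{-1/3}$. The path gives up about this much at each of its $O(\sqrt n/r)$ steps, and the total $\sqrt n\,r^{-4/3}$ is $o(r)$ exactly when $r\gg n^{3/14}$.

The leading error in Theorem~\ref{thm:main} is due entirely to graph distances being integers. By Lemma~\ref{lem:linear}, any better estimate of the four corner distances gives a correspondingly better embedding. It would be interesting to know whether the accuracy of~\cite{DDHM} can be reached in this way, in $O(n^2)$ time and with an equally short proof.

\end{document}
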